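\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\HG}{\mathrm{HG}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\Y}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fix}{\texttt{Fix}}
\newcommand{\Lookup}{\texttt{Lookup}}

\title{\bf Better Bounds for Hat Guessing\\ on Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every vertex of a graph $G$ receives a hat in one of $q$ colours, sees the hats of its neighbours, and guesses its own.
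The hat guessing number $\HG(G)$ is the largest $q$ for which some strategy guarantees a correct guess.
We prove that $n\exp(-3\sqrt{\ln n})\le\HG(K_{n,n})\le(4+o(1))n/\ln n$ for large $n$.
Thus $\HG(K_{n,n})$ is $n^{1-o(1)}$, but it is not linear in $n$.
The best previous bounds were $n^{1/2-o(1)}$ [Alon, Ben-Eliezer, Shangguan and Tamo, JCTB 2020] and $n+1$ [Gadouleau and Georgiou, SIAM J.\ Discrete Math.\ 2015].
\end{abstract}

\section{Introduction}

\subsection{Guessing hats on a bipartite graph}

In the hat guessing game of Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL} there is a player on each vertex of a graph $G$.
The players agree on a deterministic strategy.
An adversary, who knows this strategy, then gives each of them a hat with a colour from $\{1,\ldots,q\}$.
Each player looks at the hats of her neighbours and guesses the colour of her own hat.
All guesses are made at the same time, and the players win if at least one is correct.
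We write $\HG(G)$ for the largest $q$ such that the players have a strategy that always wins.

On the complete graph the answer is $\HG(K_n)=n$.
Indeed, player $i$ can make the guess under which the colours sum to $i$ modulo $n$.
Conversely, if the hats are uniformly random, then the expected number of correct guesses is $n/q$.
The winning strategy depends on every player seeing every other one, and it is natural to ask how much can be achieved without any triangles.
The basic test case is the complete bipartite graph $K_{n,n}$, whose hat guessing number has been studied since~\cite{BHKL}.
To the best of our knowledge the strongest bounds so far are
$$n^{1/2-o(1)}\le\HG(K_{n,n})\le n+1,$$
from~\cite{ABST} and~\cite{GG}, respectively.
They leave two questions open.
What is the exponent of $n$?
And can the bipartite game be won with a linear number of colours, like the game on a clique?
We answer both.

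\begin{theorem}\label{Thm_main}
For every $\eps>0$ there is $n_0$ such that for all $n>n_0$
$$n\exp\bigl(-3\sqrt{\ln n}\bigr)\;\le\;\HG(K_{n,n})\;\le\;(4+\eps)\frac{n}{\ln n}.$$
\end{theorem}

The upper bound carries over to every bipartite graph with at most $n$ vertices on each side.
The lower bound shows that for every fixed $r\ge2$ the complete $r$-partite graph with parts of size $n$ has hat guessing number $n^{1-o(1)}$.
The theorem does not determine the order of the slowly growing factor $n/\HG(K_{n,n})$.

The logarithm in the upper bound comes from an idea that was developed for random satisfiability, which we recall next.

\subsection{A digression: safe variables}\label{Sec_safe}

Coja-Oghlan's algorithm \Fix~\cite{Fix} solves random $k$-SAT formulas with $\omega2^k/k$ clauses per variable for $\omega\le(1-\eps)\ln k$ and large $k$.
It begins with a complete assignment and repairs the violated clauses.
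Whenever it can, it does so by flipping a variable that is \emph{safe}, meaning that no other clause breaks.
The number of clauses that rely on a given variable is roughly Poisson with mean $\omega$.
So a single variable is unlikely to be safe.
But a violated clause offers $k$ candidates, of which about $k\eul^{-\omega}$ are safe.
This is why the method keeps working until $\omega$ reaches $\ln k$.

Our adversary faces a similar task.
A correct guess plays the role of a violated clause, and the alternative colours of the player who made it play the role of the $k$ candidates.
Call a colour safe for this player if wearing it makes none of her $n$ neighbours correct.
If the neighbours reacted to each colour with fresh random guesses, there would be about $q\eul^{-n/q}$ safe colours.
This suggests that repairs are possible as long as $n/q$ is somewhat smaller than $\ln q$.

This calculation is only a heuristic, because the strategy is not random.
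For example, suppose that player $j$ guesses $1$ unless her neighbour $i$ wears the colour $c$.
If $j$ wears the colour $1$, then $c$ is the only safe colour for $i$.
Worse, $i$ sees this and can guess $c$, in which case there is no safe repair.
The main work in the upper bound is to show that the adversary can make such predictions rare, whatever the strategy.

\subsection{Related work}

Table~\ref{Table_bounds} lists the earlier bounds.
The closest work is that of Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST}.
They obtained the first polynomial lower bound for $K_{n,n}$, and more generally the bound $n^{(r-1)/r-o(1)}$ for the complete $r$-partite graph.
In their strategy the players on one side guess random hash values of the hats they see.
If all these guesses are wrong, the other side can narrow its own colouring down to a short list.
We use the same device in Lemma~\ref{Lemma_list}.

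\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
Lower bound&Upper bound&Ref., year\\\hline
$\Omega(\ln\ln n)$&&\cite{BHKL}, 2008\\\hline
$(\ln n)^{1-o(1)}$&$n+1$&\cite{GG}, 2015\\\hline
$n^{1/2-o(1)}$&&\cite{ABST}, 2020\\\hline
$n\exp(-3\sqrt{\ln n})$&$(4+o(1))n/\ln n$&Theorem~\ref{Thm_main}\\\hline
\end{tabular}
\caption{Bounds on $\HG(K_{n,n})$}\label{Table_bounds}
\end{table}

For a graph of maximum degree $\Delta$ the Lov\'asz local lemma gives $\HG(G)=O(\Delta)$; see~\cite{Farnik}.
By Theorem~\ref{Thm_main} this is tight up to a factor $\Delta^{o(1)}$ even for bipartite graphs.
Alon and Chizewer~\cite{AC} proved that the random graph $G(n,1/2)$ typically has hat guessing number $n^{1-o(1)}$.
Their strategy uses cliques of unbounded size.
Exact values are scarce; He, Ido and Przybocki~\cite{HIP} showed that $\HG(K_{3,3})=3$.

A count of safe colours also underlies the bound $O(\Delta/\ln\Delta)$ on the chromatic number of triangle-free graphs, due to Johansson and sharpened by Molloy~\cite{Molloy}.
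There a neighbour forbids only its own colour.
In our setting its constraint is an arbitrary function of $n$ further hats.
We do not know whether $\HG(G)=O(\Delta/\ln\Delta)$ for all triangle-free graphs.

\subsection{Techniques and outline}

For the upper bound the adversary colours the players independently at random, but not uniformly.
He avoids every colour that its wearer guesses too often.
Since the distributions on one side influence the guesses on the other, he finds them by a fixed point argument.

We then treat the players on the left side one by one, comparing the colourings in which a player is correct with those obtained by giving her a fresh hat.
As in the analysis of \Fix, later choices are deferred: the safety of a colour is an average over the hats that have not been exposed yet.
A martingale bound shows that few colours are much safer than a fresh one.
A concentration argument shows that the hats a player sees say little about which colours these are.
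Together these facts imply that her guess is hardly ever one of them.

For the lower bound we have to overcome the following obstacle.
The lists produced by hashing have about $q\ln q$ entries.
In~\cite{ABST} each entry is served by its own player, so about $q$ hats have to be hashed, and this takes about $q^2$ players on the other side.
We hash only $q^{o(1)}$ hats, which are selected adaptively in batches of increasing size.
Entries that agree on an early batch can then be served by a single player.
The remaining demands are sparse, and we meet them with Hall's theorem, as \Fix\ does in its last phase.

Section~\ref{Sec_Pre} collects some tools.
Section~\ref{Sec_main} describes what the adversary and the players do, and derives Theorem~\ref{Thm_main} from two propositions.
These are proved in Sections~\ref{Sec_repair} and~\ref{Sec_tree}.

\section{Preliminaries and notation}\label{Sec_Pre}

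\subsection{The game}

We write $[n]=\{1,\ldots,n\}$ and $u_+=\max\{u,0\}$.
The two sides of $K_{n,n}$ are called left and right, and each is indexed by $[n]$.
A colouring is a pair $(x,y)\in[q]^n\times[q]^n$, where $x$ holds the left hats and $y$ the right hats.
We abbreviate $(x_1,\ldots,x_{i-1})$ to $x_{<i}$.
A strategy consists of maps $f_i,g_j:[q]^n\to[q]$ for $i,j\in[n]$.
Left player $i$ is \emph{correct} if $x_i=f_i(y)$, and right player $j$ is correct if $y_j=g_j(x)$.
A winning strategy for $q$ colours yields one for any smaller number of colours, by replacing out-of-range guesses arbitrarily.

\subsection{Balls and bins}

The first lemma is the hashing device from~\cite{ABST}.

\begin{lemma}\label{Lemma_list}
Let $q\ge2$ and $S\ge1$ be integers, let $Q=\lceil2q\ln q\rceil$, and let $\cL$ be a set of size at most $q^S$.
If $n>QS$, then there are maps $h_1,\ldots,h_n:\cL\to[q]$ such that for every $y\in[q]^n$ the set
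$$\Lambda(y)=\{\ell\in\cL:h_j(\ell)\ne y_j\text{ for all }j\in[n]\}$$
has fewer than $Q$ elements.
\end{lemma}
\begin{proof}
Choose all values $h_j(\ell)$ uniformly and independently.
For a fixed set of $Q$ elements of $\cL$, the probability that $h_j$ misses some colour on it is at most $q(1-1/q)^Q\le1/q$.
So the expected number of $Q$-sets on which every $h_j$ misses a colour is at most $q^{SQ-n}<1$.
Fix maps for which there is no such set.
As $h_j$ misses $y_j$ on $\Lambda(y)$ for every $j$, the set $\Lambda(y)$ contains no $Q$-set.
\end{proof}

The second lemma is the usual random construction of an unbalanced expander, which goes back to Pinsker~\cite{Pinsker}.

\begin{lemma}\label{Lemma_expander}
Let $m,N,D$ be positive integers, and let $a\ge1$ and $h\ge0$ satisfy $m\ge\eul^ah$.
Set $L=2D+\lceil\ln(4N)/a\rceil$.
There are non-empty sets $H_1,\ldots,H_N\subset[m]$ of size at most $L$ such that
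$$\Bigl|\bigcup_{v\in W}H_v\Bigr|\ge\min\{D|W|,\lfloor h\rfloor\}\qquad\text{for all }W\subset[N].$$
\end{lemma}
\begin{proof}
We may assume that $h\ge1$.
Form each $H_v$ from $L$ independent uniform samples from $[m]$.
Fix $w\ge1$ and put $u=\min\{Dw,\lfloor h\rfloor\}$, so that $u/m\le\eul^{-a}$.
If the inequality fails for a set $W$ of size $w$, then $wL$ of the samples, namely those belonging to $W$, fall into a common set of size $u$.
The probability that this happens for some $W$ of size $w$ is at most
$$N^w\Bigl(\frac{\eul m}{u}\Bigr)^{u}\Bigl(\frac um\Bigr)^{Lw}
\le N^w\eul^{Dw}\Bigl(\frac um\Bigr)^{(L-D)w}
\le\bigl(N\eul^{D-a(L-D)}\bigr)^w\le4^{-w}.$$
These bounds sum to less than one.
\end{proof}

\subsection{Product distributions}

In this subsection $X_1,\ldots,X_n$ are independent random variables, each with a finite support.
A real function $\varphi$ on the product of the supports is \emph{$\delta$-Lipschitz} if changing one coordinate changes its value by at most $\delta$.
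McDiarmid's bounded differences inequality, in its exponential form, states that such a function satisfies
\begin{equation}\label{eq_McD}
\E\exp\bigl(\lambda(\varphi-\E\varphi)\bigr)\le\exp(\lambda^2n\delta^2/8)\qquad\text{for all }\lambda>0;
\end{equation}
see~\cite{McDiarmid} or the proof of~\cite[Theorem~6.2]{BLM}.

\begin{lemma}\label{Lemma_max}
If $\varphi_1,\ldots,\varphi_r$ are $\delta$-Lipschitz, then $\E\max_{c\in[r]}(\varphi_c-\E\varphi_c)_+\le\delta\sqrt{n\ln(r+1)/2}$.
\end{lemma}
\begin{proof}
Let $m$ be the left-hand side.
Jensen's inequality and~(\ref{eq_McD}) give
$$\eul^{\lambda m}\le1+\sum_{c\in[r]}\E\exp\bigl(\lambda(\varphi_c-\E\varphi_c)\bigr)\le(r+1)\exp(\lambda^2n\delta^2/8).$$
Hence $m\le\ln(r+1)/\lambda+\lambda n\delta^2/8$, and it remains to optimize over $\lambda$.
\end{proof}

The next lemma says that only a few coordinates can give away a rare event.
It is a close relative of Chang's inequality; compare~\cite{IMR}.

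\begin{lemma}\label{Lemma_rare}
Let $F$ be an event of probability $\pi>0$, and let $\eta\ge4\pi$.
Let $\Gamma_i$ be the set of all $c$ in the support of $X_i$ with $\pr[F\mid X_i=c]>\eta$.
Then $\sum_{i=1}^n\pr[X_i\in\Gamma_i\mid F]\le2\ln(1/\pi)$.
\end{lemma}
\begin{proof}
Let $U$ be the number of $i$ with $X_i\in\Gamma_i$, and let $m=\E[U\mid F]$.
By the definition of $\Gamma_i$,
$$\pr[X_i\in\Gamma_i]\le\eta^{-1}\pr[F\cap\{X_i\in\Gamma_i\}]\le\tfrac14\pr[X_i\in\Gamma_i\mid F].$$
Thus $\E U\le m/4$.
Since $U$ is a sum of independent indicators, Jensen's inequality yields
$$\eul^m\le\E[\eul^U\mid F]\le\pi^{-1}\E\eul^U\le\pi^{-1}\exp\bigl((\eul-1)m/4\bigr)\le\pi^{-1}\eul^{m/2}.$$
Hence $m\le2\ln(1/\pi)$.
\end{proof}

\section{The repair process and the strategy \Lookup}\label{Sec_main}

We begin with the adversary.
Let $q\ge2$, fix a strategy $(f_i),(g_j)$ and a real number $K\ge2$, and set
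$$p=\frac{K}{(K-1)q}\le1.$$
Given distributions $\mu_1,\ldots,\mu_n,\nu_1,\ldots,\nu_n$ on $[q]$, let $(\X,\Y)$ be the random colouring with independent entries $\X_i\sim\mu_i$ and $\Y_j\sim\nu_j$.
The following lemma rules out the example from Section~\ref{Sec_safe}.
Its proof resembles Nash's proof of the existence of equilibria~\cite{Nash}.

\begin{lemma}\label{Lemma_spread}
The distributions can be chosen so that the following hold for all $i,j\in[n]$ and $c\in[q]$.
\begin{enumerate}
\item[a.] $\mu_i(c)\le p$ and $\nu_j(c)\le p$.
\item[b.] If $\mu_i(c)>0$, then $\pr[f_i(\Y)=c]\le K/q$.
\item[c.] If $\nu_j(c)>0$, then $\pr[g_j(\X)=c]\le K/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given any $2n$ distributions, define new ones by
$$\mu_i'(c)\propto\Bigl(1-\frac qK\pr[f_i(\Y)=c]\Bigr)_+,\qquad
\nu_j'(c)\propto\Bigl(1-\frac qK\pr[g_j(\X)=c]\Bigr)_+.$$
Each weight is at most one, and each normalizing sum is at least $q-q/K=1/p$.
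So we have defined a continuous map from a product of simplices to itself.
By Brouwer's theorem it has a fixed point, and any fixed point satisfies a.--c.
\end{proof}

Fix such distributions.
Let $A(x,y)$ be the indicator of the event that no right player is correct.
For $0\le i\le n$ let
$$M_i(x_1,\ldots,x_i,y)=\E\bigl[A((x_1,\ldots,x_i,\X_{i+1},\ldots,\X_n),y)\bigr].$$
We regard $M_i(x_{<i},c,y)$ as the \emph{safety} of the colour $c$ for left player $i$, given the hats exposed so far.
The expected safety of a fresh colour drawn from $\mu_i$ is $M_{i-1}(x_{<i},y)$.
Written without arguments, $M_i$ denotes the random variable $M_i(\X_1,\ldots,\X_i,\Y)$.

Let $Z_i$ be the probability that no right player and none of the first $i$ left players is correct.
The adversary wins if $Z_n>0$.
In step $i$ of the repair process we discard the colourings in which player $i$ is correct, and charge them to the colourings in which her hat has been redrawn.
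This costs little unless her guess is safer than a fresh colour.
The excess is measured by
$$R_i=\E\Bigl[\mu_i(f_i(\Y))\cdot\bigl(M_i(\X_{<i},f_i(\Y),\Y)-M_{i-1}(\X_{<i},\Y)\bigr)_+\Bigr].$$

\begin{lemma}\label{Lemma_step}
We have $Z_n\ge(1-p)^{2n}-\sum_{i=1}^nR_i$.
\end{lemma}
\begin{proof}
Given $\X$, the right players are correct independently, each with probability at most $p$.
Hence $Z_0\ge(1-p)^n$.
Let $B_i$ be the indicator that none of the first $i$ left players is correct.
It is determined by $\X_1,\ldots,\X_i$ and $\Y$, and so $Z_i=\E[B_iM_i]$ and $Z_{i-1}=\E[B_{i-1}M_i]$.
Averaging over $\X_i$, we find
\begin{align*}
Z_{i-1}-Z_i&=\E\bigl[B_{i-1}\one\{\X_i=f_i(\Y)\}M_i\bigr]
=\E\bigl[B_{i-1}\,\mu_i(f_i(\Y))\,M_i(\X_{<i},f_i(\Y),\Y)\bigr]\\
&\le p\,\E[B_{i-1}M_{i-1}]+R_i=pZ_{i-1}+R_i.
\end{align*}
Thus $Z_i\ge(1-p)Z_{i-1}-R_i$, and the claim follows by induction.
\end{proof}

In Section~\ref{Sec_repair} we bound the total excess.

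\begin{proposition}\label{Prop_repair}
We have $\displaystyle\sum_{i=1}^nR_i\le\frac Kq\Bigl(\sqrt n+2pn\ln q+8pn\sqrt{n\ln(q+1)}\Bigr)$.
\end{proposition}

We turn to the players.
Let $P_1,\ldots,P_s$ be disjoint sets of left players, which we call \emph{pools}.
A \emph{query tree} is a rooted tree of depth $s$ with the following structure.
For $t\in[s]$, each node $v$ at depth $t-1$ carries a non-empty \emph{batch} $H(v)\subset P_t$, and it has one child for every map $H(v)\to[q]$.
A left colouring $x$ determines a path from the root: at $v$, move to the child given by the restriction of $x$ to $H(v)$.
Let $\ell(x)$ be the leaf at which this path ends.
A vector $z\in[q]^n$ \emph{covers} a set $\Lambda$ of leaves if every $x$ with $\ell(x)\in\Lambda$ agrees with $z$ in at least one coordinate.

For $q\ge3$ we set
\begin{equation}\label{eq_param}
Q=\lceil2q\ln q\rceil,\qquad s=\bigl\lceil\sqrt{\ln Q}\bigr\rceil,\qquad D=\lceil\eul^s\rceil,\qquad S=s(2D+2)4^s.
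\end{equation}
The following proposition is proved in Section~\ref{Sec_tree}.

\begin{proposition}\label{Prop_tree}
If $q\ge3$ and $n\ge sDQ$, then there is a query tree with at most $q^S$ leaves in which every set of fewer than $Q$ leaves is covered by some vector.
\end{proposition}

Suppose that $n>QS$, which implies $n\ge sDQ$.
The players agree on such a tree.
They also agree on maps $h_1,\ldots,h_n$ as in Lemma~\ref{Lemma_list}, with $\cL$ the set of leaves.

\begin{strategy}\label{Strat}\Lookup
\begin{enumerate}
\item[1.] Right player $j$ computes $\ell(x)$ and guesses $h_j(\ell(x))$.
\item[2a.] Every left player computes the list $\Lambda(y)$ and the lexicographically first vector $z$ that covers it.
\item[2b.] Left player $i$ guesses $z_i$.
\end{enumerate}
\end{strategy}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
For the upper bound let $q=\lceil(4+\eps)n/\ln n\rceil$ and $K=\ln n$, and consider any strategy.
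Then $pn=(1+o(1))\ln n/(4+\eps)$ and $K/q=O(\ln^2n/n)$.
Lemma~\ref{Lemma_step} and Proposition~\ref{Prop_repair} yield
$$Z_n\ge n^{-2/(4+\eps)+o(1)}-O\bigl(n^{-1/2}\ln^4n\bigr),$$
where the error terms do not depend on the strategy.
Since $2/(4+\eps)<1/2$, the right-hand side is positive for large $n$.
Hence there is a colouring in which nobody is correct, and $\HG(K_{n,n})\le q-1\le(4+\eps)n/\ln n$.

For the lower bound let $q=\lceil n\exp(-3\sqrt{\ln n})\rceil$.
For large $n$ we have $q\ge3$ and $Q\le n$, and therefore $s\le\sqrt{\ln n}+1$.
As $1+\ln4<3$, we obtain
$$QS=O\bigl(q\ln q\cdot s(4\eul)^s\bigr)\le n\exp\Bigl((1+\ln4-3)\sqrt{\ln n}+O(\ln\ln n)\Bigr)<n.$$
So the tree and the maps $h_j$ exist.
Step~2a of \Lookup\ can be carried out because $|\Lambda(y)|<Q$.
If no right player is correct, then $\ell(x)\in\Lambda(y)$.
Since $z$ covers $\Lambda(y)$, some left player is then correct.
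Thus \Lookup\ always wins, and $\HG(K_{n,n})\ge q$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_repair}}\label{Sec_repair}

In this section the strategy, the number $K$ and the distributions from Lemma~\ref{Lemma_spread} are fixed.
We write $C_i$ for the support of $\mu_i$, and $y$ always ranges over the support of $\Y$.

\subsection{Outline}

Fix $i$ and $c\in C_i$, and consider the excess safety of $c$, averaged over the earlier left hats:
$$\sigma_{ic}(y)=\E\bigl[\bigl(M_i(\X_{<i},c,y)-M_{i-1}(\X_{<i},y)\bigr)_+\bigr].$$
We would like to show that $\sigma_{ic}(y)$ hardly depends on $y$.
Then player $i$, who sees only $y$, could gain little by adapting her guess to it.
The reason to expect this is Lemma~\ref{Lemma_spread}c: the hat $y_j$ matters only if $g_j(\X)=y_j$, which is unlikely.

There is one exception.
The condition $\X_i=c$ may itself make the guess of player $j$ predictable, for instance if $j$ simply copies the hat of $i$.
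But the constraints concerned can only make $c$ \emph{less} safe.
As we need just an upper bound on its safety, we may ignore them, provided that there are few.

Accordingly, say that $(i,c)$ \emph{reveals} $(j,b)$ if
$$\nu_j(b)>0\qquad\text{and}\qquad\pr[g_j(\X)=b\mid\X_i=c]>4K/q.$$
Let $A^{ic}(x,y)$ be the indicator of the event that $(i,c)$ reveals $(j,y_j)$ for every correct right player $j$.
Then $A\le A^{ic}$.
Define
\begin{align*}
M^{ic}(x_{<i},y)&=\E\bigl[A^{ic}((x_{<i},c,\X_{i+1},\ldots,\X_n),y)\bigr],\\
\tau_{ic}(y)&=\E\bigl[\bigl(M^{ic}(\X_{<i},y)-M_{i-1}(\X_{<i},y)\bigr)_+\bigr],
\end{align*}
and let $\bar\tau_{ic}=\E\tau_{ic}(\Y)$.
Since $A\le A^{ic}$, we have $\sigma_{ic}(y)\le\tau_{ic}(y)$.
The next two lemmas are proved in Sections~\ref{Sec_Lip} and~\ref{Sec_mean}.

\begin{lemma}\label{Lemma_Lip}
For all $i\in[n]$ and $c\in C_i$ the function $\tau_{ic}$ is $(10K/q)$-Lipschitz.
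\end{lemma}

\begin{lemma}\label{Lemma_mean}
We have $\sum_{i=1}^n\sum_{c\in C_i}\mu_i(c)\bar\tau_{ic}\le\sqrt n+2pn\ln q$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_repair}]
Let $\xi_i(y)=\max_{c\in C_i}(\tau_{ic}(y)-\bar\tau_{ic})_+$, so that $\sigma_{ic}(y)\le\bar\tau_{ic}+\xi_i(y)$ for all $c\in C_i$.
By Lemmas~\ref{Lemma_max} and~\ref{Lemma_Lip},
$$\E\xi_i(\Y)\le\frac{10K}q\sqrt{n\ln(q+1)/2}\le\frac{8K}q\sqrt{n\ln(q+1)}.$$
Since $\X$ and $\Y$ are independent, parts a.\ and b.\ of Lemma~\ref{Lemma_spread} give
\begin{align*}
R_i&=\sum_{c\in C_i}\mu_i(c)\,\E\bigl[\one\{f_i(\Y)=c\}\,\sigma_{ic}(\Y)\bigr]\\
&\le\sum_{c\in C_i}\mu_i(c)\,\pr[f_i(\Y)=c]\,\bar\tau_{ic}+p\,\E\xi_i(\Y)\\
&\le\frac Kq\Bigl(\sum_{c\in C_i}\mu_i(c)\bar\tau_{ic}+8p\sqrt{n\ln(q+1)}\Bigr).
\end{align*}
Now sum over $i$ and apply Lemma~\ref{Lemma_mean}.
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_Lip}}\label{Sec_Lip}

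Let $y$ and $y'$ differ only in coordinate $j$, and write $b=y_j$ and $b'=y_j'$.
Both values have positive probability under $\nu_j$.
The map $u\mapsto u_+$ is $1$-Lipschitz, and $\X_i$ is independent of the other left hats.
Therefore
\begin{equation}\label{eq_Lip}
|\tau_{ic}(y)-\tau_{ic}(y')|\le
\E\bigl[\,|A^{ic}(\X,y)-A^{ic}(\X,y')|\bigm|\X_i=c\bigr]+\E\,|A(\X,y)-A(\X,y')|.
\end{equation}
The guesses of the right players do not depend on $y$.
So $A(x,y)\ne A(x,y')$ is possible only if $g_j(x)\in\{b,b'\}$.
By Lemma~\ref{Lemma_spread}c the second term in~(\ref{eq_Lip}) is thus at most $2K/q$.

Similarly, $A^{ic}(x,y)\ne A^{ic}(x,y')$ is possible only if $g_j(x)\in\{b,b'\}$ and $(i,c)$ does not reveal $(j,g_j(x))$.
Given $\X_i=c$, each of the at most two values in question is taken with probability at most $4K/q$.
Hence the first term in~(\ref{eq_Lip}) is at most $8K/q$.
\qed

\subsection{Proof of Lemma~\ref{Lemma_mean}}\label{Sec_mean}

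Because $M^{ic}(x_{<i},y)\ge M_i(x_{<i},c,y)$, we have
\begin{equation}\label{eq_split}
\bar\tau_{ic}\le\E\bigl[\,|M_i-M_{i-1}|\bigm|\X_i=c\bigr]+\E\bigl[A^{ic}(\X,\Y)-A(\X,\Y)\bigm|\X_i=c\bigr].
\end{equation}
If $A^{ic}(x,y)>A(x,y)$, then there is $j$ such that $y_j=g_j(x)$ and $(i,c)$ reveals $(j,g_j(x))$.
For fixed $x$ and $j$ the event $\Y_j=g_j(x)$ has probability at most $p$.
Thus, multiplying~(\ref{eq_split}) by $\mu_i(c)$ and summing, we obtain
\begin{equation}\label{eq_two}
\sum_{i=1}^n\sum_{c\in C_i}\mu_i(c)\bar\tau_{ic}\le\sum_{i=1}^n\E|M_i-M_{i-1}|+p\sum_{j=1}^n\rho_j,
\end{equation}
where
$$\rho_j=\sum_{i=1}^n\pr\bigl[(i,\X_i)\text{ reveals }(j,g_j(\X))\bigr].$$

The sequence $M_0,\ldots,M_n$ is a martingale with values in $[0,1]$, obtained by exposing first $\Y$ and then $\X_1,\ldots,\X_n$.
Its increments are orthogonal, and so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_mart}
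\sum_{i=1}^n\E|M_i-M_{i-1}|\le\sqrt{n\,\E(M_n-M_0)^2}\le\sqrt n.
\end{equation}

To bound $\rho_j$, let $\pi_b=\pr[g_j(\X)=b]$.
Only colours $b$ with $\pi_b>0$ and $\nu_j(b)>0$ contribute to $\rho_j$.
For these we have $\pi_b\le K/q$ by Lemma~\ref{Lemma_spread}c.
Applying Lemma~\ref{Lemma_rare} to the event $g_j(\X)=b$ with $\eta=4K/q$, we get
$$\sum_{i=1}^n\pr\bigl[(i,\X_i)\text{ reveals }(j,b)\bigm|g_j(\X)=b\bigr]\le2\ln(1/\pi_b).$$
Consequently,
\begin{equation}\label{eq_rho}
\rho_j\le2\sum_{b:\pi_b>0}\pi_b\ln(1/\pi_b)\le2\ln q,
\end{equation}
as a distribution on $[q]$ has entropy at most $\ln q$.
Substituting~(\ref{eq_mart}) and~(\ref{eq_rho}) into~(\ref{eq_two}) proves the lemma.
\qed

\section{Proof of Proposition~\ref{Prop_tree}}\label{Sec_tree}

We use the parameters from~(\ref{eq_param}).
Since $q\ge3$, they satisfy
\begin{equation}\label{eq_basic}
s\ge2,\qquad\ln q\le s^2,\qquad Q\le\eul^{s^2}\le D^s.
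\end{equation}

\subsection{Outline}

Let $v$ be a node other than the root.
All colourings whose paths pass through $v$ agree on the batch of its parent.
So any one player from that batch can take care of all leaves below $v$ with a single guess.
Given a list of leaves, we will take care of each leaf at the first node on its path that has many leaves of the list below it.
Then no batch has to supply more than $D$ players.

The difficulty is that different nodes have overlapping batches, because the tree has far more nodes than there are players.
The next lemma, proved in Section~\ref{Sec_build}, provides a tree in which the overlaps are small enough.

\begin{lemma}\label{Lemma_build}
If $n\ge sDQ$, then there is a query tree of depth $s$ with at most $q^S$ leaves such that for every $t\in[s]$ and every set $W$ of nodes at depth $t-1$
\begin{equation}\label{eq_expand}
\Bigl|\bigcup_{v\in W}H(v)\Bigr|\ge\min\bigl\{D|W|,\lfloor Q/D^{s-t}\rfloor\bigr\}.
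\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_tree}]
Take the tree from Lemma~\ref{Lemma_build}, and let $\Lambda$ be a set of fewer than $Q$ leaves.
Call a node at depth $t$ \emph{heavy} if its subtree contains at least $D^{s-t}$ leaves from $\Lambda$.
Every leaf in $\Lambda$ is heavy, whereas by~(\ref{eq_basic}) the root is not.
For $t\in[s]$ let $V_t$ be the set of heavy nodes at depth $t$ whose parent is not heavy.
The path to any leaf in $\Lambda$ then passes through a node in $V_1\cup\cdots\cup V_s$.

Fix $t$.
The nodes in $V_t$ have disjoint subtrees, whence $|V_t|\le\lfloor Q/D^{s-t}\rfloor$.
Moreover, a node at depth $t-1$ that is not heavy has fewer than $D$ heavy children.
So if $U\subset V_t$ and $W$ is the set of parents of the nodes in $U$, then
$$|U|\le\min\bigl\{D|W|,\lfloor Q/D^{s-t}\rfloor\bigr\}\le\Bigl|\bigcup_{v\in W}H(v)\Bigr|$$
by~(\ref{eq_expand}).
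By Hall's theorem we can assign distinct players $i(u)$ to the nodes $u\in V_t$ so that $i(u)$ lies in the batch of the parent of $u$.
Players assigned for different values of $t$ lie in different pools, and so they are distinct as well.

Each node $u\in V_1\cup\cdots\cup V_s$ is a map from the batch of its parent to $[q]$.
Let $z_{i(u)}$ be the value of this map at $i(u)$, and set the remaining entries of $z$ to $1$.
If $\ell(x)\in\Lambda$, then the path of $x$ passes through one of these nodes $u$, and thus $x_{i(u)}=z_{i(u)}$.
Hence $z$ covers $\Lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_build}}\label{Sec_build}

Choose disjoint pools $P_1,\ldots,P_s$ of $DQ$ left players each.
We build the tree one level at a time, together with integers $S_0,\ldots,S_s$ such that there are at most $q^{S_t}$ nodes at depth $t$.
We start with the root and $S_0=0$.

Suppose that the nodes at depth $t-1$ have been constructed.
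We apply Lemma~\ref{Lemma_expander} to the pool $P_t$ with
$$m=DQ,\qquad N=q^{S_{t-1}},\qquad h=Q/D^{s-t},\qquad a=s(s-t+1).$$
This is allowed because $D\ge\eul^s$ implies $\eul^ah\le D^{s-t+1}h=m$.
Giving the nodes at depth $t-1$ distinct indices from $[N]$, we obtain batches that satisfy~(\ref{eq_expand}).
By~(\ref{eq_basic}) their sizes are at most
$$L_t=2D+\Bigl\lceil\frac{\ln4+S_{t-1}\ln q}{s(s-t+1)}\Bigr\rceil\le2D+2+\frac{s}{s-t+1}\,S_{t-1}.$$
Each node at depth $t-1$ has at most $q^{L_t}$ children, so we can take $S_t=S_{t-1}+L_t$.
Then
$$S_t\le\Bigl(1+\frac s{s-t+1}\Bigr)S_{t-1}+2D+2\qquad\text{for all }t\in[s].$$
Unrolling this recursion gives
$$S_s\le s(2D+2)\prod_{i=1}^s\frac{s+i}{i}=s(2D+2)\binom{2s}{s}\le S.$$
Thus the tree has at most $q^S$ leaves.
\qed

\end{document}
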